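\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Adaptive Clustering down to the Identifiability Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact clustering in Royer's model: $n$ independent subgaussian observations, of any dimension, whose means lie within $\delta$ of cluster centers that are $\Delta$ apart. The partition is identifiable when $\Delta>4\delta$, and we find the minimax error exponent on this whole range. It is
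\[
s^2=\frac{(\Delta-4\delta)^2}{8\big(\sigma^2+2\V^4/(m\Delta^2)\big)},
\]
where $m$ is the minimal group size and $\sigma^2,\V^2$ bound the operator and Frobenius norms of the variance-bounding matrices. For $m$ above an absolute constant, recovery with probability $1-1/n$ is possible if and only if $s^2\gtrsim\log n$, whatever the number and the imbalance of the groups. The same exponent is reached in polynomial time under a spectral condition that does not involve $\delta$. We also show that the corrected semidefinite relaxation of $K$-means needs $\Delta/\delta\gtrsim\sqrt{n/m}$.
\end{abstract}

\section{Introduction}

The theory of clustering mostly concerns mixtures, in which all the observations of a group have the same mean. Royer \cite{royer} proposed a wider model. Each observation has its own noise distribution and its own mean, at distance at most $\delta$ from the center of its group. The partition is identifiable once the separation $\Delta$ between the centers exceeds $4\delta$, and we ask how much noise can then be tolerated.

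Royer's estimator is the semidefinite relaxation of $K$-means of Peng \& Wei \cite{pengwei}, with a diagonal correction adapted from Bunea \textit{et al.} \cite{pecok}. His main theorem asserts exact recovery with probability $1-O(1/n)$ when
\begin{equation}\label{royer}
m\Delta^2\gtrsim\sigma^2(n+m\log n)+\V^2\sqrt{n+m\log n}+\gamma(\sigma\sqrt{\log n}+\delta)+\delta^2(\sqrt n+m).
\end{equation}
Here $m$ is the minimal group size, and $\sigma^2,\V^2,\gamma^2$ bound the operator, Frobenius and nuclear norms of the variance-bounding matrices.

The sharper results obtained since then concern $\delta=0$. Giraud \& Verzelen \cite{gv} and Fei \& Chen \cite{feichen} prove exponential partial recovery bounds. For isotropic Gaussian noise, the sharp recovery threshold is due to Ndaoud \cite{ndaoud} for two groups and to X.~Chen \& Yang \cite{cy21} for $K\lesssim\log n/\log\log n$ equal groups. J.~Chen \& Yang \cite{cy26} reach $n/m\leqslant c\log n$ and find the sharp misclassification exponent. Even \textit{et al.} \cite{egv} give the minimax separation, up to constants, for any number of balanced Gaussian groups, with evidence of a computational gap. For $\delta>0$, Shen \textit{et al.} \cite{shen} analyze Lloyd's algorithm under bounded perturbations, which may depend on the noise. They require $\Delta/\delta\gtrsim\sqrt{Kn/m}$.

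In this work we treat every $\Delta>4\delta$. For $m$ above an absolute constant, we show that \eqref{royer} can be replaced by
\begin{equation}\label{ours}
\Delta-4\delta\ \gtrsim\ \sigma\sqrt{\log n}+\frac{\V^2}{\Delta}\sqrt{\frac{\log n}{m}},
\end{equation}
and that no estimator does better. We also find the exact constant in the error exponent. For polynomial time we add $m\gtrsim\log n$ and $m\Delta^2\gtrsim\sigma^2n+\V^2\sqrt n$, the latter being already part of \eqref{royer}. A new estimator is unavoidable: we show that for the semidefinite program the term $\delta^2\sqrt n$ in \eqref{royer} has to be corrected to $\delta^2n$.

Several of our tools are classical. Selection by pairwise tests goes back to Le Cam and Birg\'e \cite{birge}. Projecting one part of the sample on directions learned from another is due to McSherry \cite{mcsherry}, and spectral methods on a debiased Gram matrix are analyzed in \cite{ndaoud,afw}. Refining a rough partition by classifying held-out points follows Gao \textit{et al.} \cite{gao}.

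\medskip\noindent\textbf{Notation.} We write $|\cdot|$ for Euclidean norms and cardinalities, and $|\cdot|_{op},|\cdot|_F,|\cdot|_\infty$ for the operator, Frobenius and entrywise norms. We set $0/0=0$. The letters $c,C$ and the symbols $\lesssim$, $O(\cdot)$ refer to absolute constants. For $w\in\R^n$ let $X_w=\sum_aw_aX_a$. For $S\subset[n]$ let $u_S=1_S/|S|$ and $X_S=X_{u_S}$. The same notation applies to other families of vectors, and $(e_a)$ is the canonical basis. The \emph{head} $S^\circ$ of $S$ is the set of its $\min(m,|S|)$ smallest elements.

\section{Probabilistic model}

We observe independent vectors $X_a=\nu_a+E_a\in\R^p$, $a\in[n]$, with $\nu_a=\E X_a$. We write $E_a\sim\mathrm{subg}(\Sigma_a)$ if $\E e^{\ip x{E_a}}\leqslant e^{x^T\Sigma_ax/2}$ for all $x$. The coordinates of $E_a$ may be dependent.

\begin{definition}
Let $K\geqslant2$, $m\geqslant3$, $\Delta>4\delta\geqslant0$ and $0<\sigma\leqslant\V$. The class $\mathcal M$ consists of the models, in any dimension $p$, with a partition $\G=\{G_1,\dots,G_K\}$ of $[n]$ and centers $\mu_1,\dots,\mu_K$ such that
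\begin{itemize}
\item $|G_k|\geqslant m$, $|\nu_a-\mu_k|\leqslant\delta$ for $a\in G_k$, and $|\mu_k-\mu_l|\geqslant\Delta$ for $k\neq l$;
\item $E_a\sim\mathrm{subg}(\Sigma_a)$ with $|\Sigma_a|_{op}\leqslant\sigma^2$ and $|\Sigma_a|_F\leqslant\V^2$.
\end{itemize}
\end{definition}

This is Hypothesis 1 of \cite{royer}. The nuclear norm $\gamma^2$ is not bounded over $\mathcal M$. Our results are stated in terms of
\[
g:=\Delta-4\delta,\qquad s^2:=\frac{g^2}{8\big(\sigma^2+2\V^4/(m\Delta^2)\big)},\qquad \eps_*:=\frac{\sqrt{\log(en/m)}}{s}+\frac1{\sqrt m}.
\]

\section{Exact recovery of the partition}

Let $\widehat\Lambda=(\ip{X_a}{X_b})_{a,b}$ and $B^*=\sum_k1_{G_k}1_{G_k}^T/|G_k|$. The estimator of \cite{royer} maximizes $\ip{\widehat\Lambda-\widehat\Gamma^{corr}}B$ over the set $\mathcal C_K$ of positive semidefinite matrices with nonnegative entries, unit row sums and trace $K$. The matrix $\widehat\Gamma^{corr}$ is diagonal, with entries $\ip{X_a-X_{b_1}}{X_a-X_{b_2}}$ for two estimated neighbors $b_1,b_2$ of $a$. Its tolerance to $\delta$ is limited even without noise.

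\begin{proposition}\label{prop:counter}
Let $n-2m\geqslant2m$ be even and $m\Delta^2<2(n-2m)\delta^2$. There is a noiseless model with $K=3$ in which $\widehat\Gamma^{corr}=0$ and $B^*$ does not maximize $\ip{\widehat\Lambda}B$ over $\mathcal C_K$.
\end{proposition}

For $m=\lceil\sqrt n\rceil$, $n$ large and $\Delta/\delta$ a large constant, this model satisfies \eqref{royer}. So Theorem 1 of \cite{royer} does not hold as printed. Its proof bounds the operator norm of an $n\times n$ matrix with entries at most $\delta^2$ by $\delta^2\sqrt n$.

\medskip\noindent\textbf{A correction free of $\gamma$.} In $\mathcal M$ the variable $|E_a|^2$ need not concentrate (multiply a Gaussian vector by a coin flip). We therefore estimate its realized value, as Li \textit{et al.} \cite{lkl} do by other means. Let $\widehat\Gamma=\diag(x)$, where $x$ solves
\begin{equation}\label{fix}
x_a=\min_{b,c}\Big\{\Big|X_a-\frac{X_b+X_c}2\Big|^2-\frac{x_b+x_c}4\Big\},\qquad a\in[n],
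\end{equation}
the minimum being over distinct $b,c\neq a$. The right-hand side is a $\frac12$-contraction in the supremum norm, so there is a unique solution. The vector $(x,-x)$ is the value of a turn-based stochastic game with discount $\frac12$, hence it is computable in strongly polynomial time \cite{hmz}. Set $\tL=\widehat\Lambda-\widehat\Gamma$.

\begin{proposition}\label{prop:sdp}
With probability at least $1-1/n$, the following statements hold.
\begin{enumerate}
\item[(a)] $\max_a\big|\widehat\Gamma_{aa}-|E_a|^2\big|\leqslant C(\delta^2+\sigma^2\log n+\V^2\sqrt{\log n})$.
\item[(b)] If $\Delta^2\geqslant C(\delta^2+\sigma^2\log n+\V^2\sqrt{\log n})$, single linkage with $K$ groups on the dissimilarities $|X_a-X_b|^2-\widehat\Gamma_{aa}-\widehat\Gamma_{bb}$ returns $\G$.
\item[(c)] If $m\Delta^2\geqslant C\big(\sigma^2(n+m\log n)+\V^2\sqrt{n+m\log n}+\delta^2n\big)$, then $B^*$ is the only maximizer of $\ip\tL B$ over $\mathcal C_K$.
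\end{enumerate}
\end{proposition}

Part (c) repairs \eqref{royer} and removes $\gamma$ from it. To reach $\Delta>4\delta$ we must leave the $K$-means criterion.

\medskip\noindent\textbf{Comparing two partitions.} Call a partition \emph{admissible} if its groups have at least $m$ elements. Let $\cP\neq\cQ$ be admissible, and let $\cP(a)$ be the group of $a$ in $\cP$. A \emph{cell} is the intersection of a group of $\cP$ with a group of $\cQ$. It is \emph{large} if it has at least $m/1000$ elements. Let $R$ be the union of the cells that are not large. Two large cells in the same group of $\cP$ are \emph{$\cP$-twins}. If $\cP(a)$ contains a large cell, the \emph{$\cP$-core} of $a$ is the head of the first such cell, sets being ordered by their smallest element. The same terms apply to $\cQ$.

We use two statistics. The first is a debiased squared distance between sets:
\[
U(S,T)=|X_S-X_T|^2-v_S-v_T,\qquad v_S=\frac1{2|S|}\avg_{a\neq b\in S}|X_a-X_b|^2,\qquad v_{\{a\}}=0 .
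\]
The second is a version for groups of the statistic that selects neighbors in \cite{pecok,royer}. With $\|w\|^2=w^T\tL w$,
\[
V(z)=\max_w\ \min\Big\{\frac{z^T\tL w}{\|w\|},\ 2\|w\|\Big\}.
\]
The maximum is over the vectors $w=u_{S^\circ}-u_{T^\circ}$ with $w^T\tL w>0$, where $S,T$ are two groups of $\cP$ or two groups of $\cQ$. It is $0$ if there is no such vector. By symmetry $V\geqslant0$. The partitions are compared as follows.

\begin{description}
\item[Rule 1.] Suppose both partitions have twins. Compute for each the largest $U(S^\circ,T^\circ)$ over its pairs of twins $S,T$. The one with the smaller value wins.
\item[Rule 2.] Otherwise each $a\in R$ votes, and a partition wins if it gets more than $|R|/2$ votes. If $a$ has both cores, it votes for the partition whose core $S$ has the smaller $U(\{a\},S)$. If not, it votes for the partition with the smaller cost. The cost of $\cP$ is $V(e_a-u_S)$ if $a$ has a $\cP$-core $S$, and $\avg_{b,c\in\cP(a)}V(e_b-e_c)$ otherwise.
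\end{description}

Ties give no win and no vote. Let $\widehat\G$ be the admissible partition into $K$ groups that wins against all the others, with an arbitrary output if there is none. It depends only on the data, $K$ and $m$. Here is our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_1$ such that, for every model in $\mathcal M$,
\[
\Pb(\widehat\G\neq\G)\leqslant n\exp\big(-(1-c_1\eps_*)s^2\big).
\]
In particular, if $m\geqslant C$ and $s^2\geqslant C\log n$, which is condition \eqref{ours}, then $\widehat\G=\G$ with probability at least $1-1/n$.
\end{theorem}

One comparison takes polynomial time, but there are exponentially many partitions. Above the spectral threshold we can restrict the comparisons to a short list, built in Section \ref{sec:list}.

\begin{theorem}\label{thm:poly}
There is an absolute constant $c_2$ with the following property. For every $\eta\in(0,1)$ there are $c_\eta>0$ and a randomized polynomial-time estimator $\widehat\G_\eta$, using only the data, $K$ and $m$, such that if
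\begin{equation}\label{spec}
m\Delta^2\geqslant c_2(\sigma^2n+\V^2\sqrt n),
\end{equation}
$m\geqslant c_\eta\log n$ and $s^2\geqslant c_\eta\log(en/m)$, then $\Pb(\widehat\G_\eta\neq\G)\leqslant ne^{-(1-\eta)s^2}+e^{-n}$ for every model in $\mathcal M$.
\end{theorem}

Condition \eqref{royer}, with a large enough constant, implies both \eqref{ours} and \eqref{spec}. When $m\lesssim\log n$ it implies the condition of Proposition \ref{prop:sdp}(b). So the whole range claimed in \cite{royer} is covered in polynomial time.

\medskip\noindent\textbf{Optimality.} The exponent cannot be improved, even for isotropic Gaussian noise.

\begin{theorem}\label{thm:lower}
Let $n>Km$. If $K\geqslant3$ or $n=2m+1$, every estimator fails with probability at least $c\,e^{-s^2}/(1+s)$ for some model in $\mathcal M$. In the remaining case the same holds with $e^{-3s^2}$ in place of $e^{-s^2}$.
\end{theorem}

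Thus \eqref{ours} is necessary for recovery with probability $1-1/n$. Moreover, in the first case of the theorem,
\[
\inf_{\widehat\G}\sup_{\mathcal M}\Pb(\widehat\G\neq\G)=\exp\big(-(1+o(1))s^2\big)\qquad\text{as }m\to\infty\text{ and }s^2/\log n\to\infty,
\]
uniformly in all the other parameters.

\medskip\noindent\textbf{The case of mixtures.} Take $\delta=0$, $\V^4=p\sigma^4$ and $m=n/K$. The equation $s^2=\log n$ then reads $\Delta^2=4\sigma^2\big(1+\sqrt{1+Kp/(n\log n)}\big)\log n$, the Gaussian threshold of \cite{cy21}. Theorem \ref{thm:main} attains it for $K=n^{o(1)}$ and Theorem \ref{thm:poly} for $K\leqslant c\log n$, now under heteroscedastic subgaussian noise. For Gaussian groups of prescribed unequal sizes, the exponent of \cite{cy26} is finer than one based on $m$ alone. For $p\geqslant n$, the weaker of \eqref{spec} and the condition of Proposition \ref{prop:sdp}(b) matches, up to logarithms, the low-degree barrier $\sigma^2\min(\sqrt{pK^2/n},\sqrt p)$ of \cite{egv}. One should therefore not expect Theorem \ref{thm:main} to hold in polynomial time on its whole range.

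\section{Adaptation to an unknown number of groups}

Nested partitions can all satisfy $\Delta>4\delta$, so without $K$ a scale must be supplied, as in Theorem 2 of \cite{royer}. Given $\kappa>0$, replace Rule 1 by the following one. If either partition has twins, take the first pair $S,T$ of twins in a fixed order, and say they are $\cP$-twins. Then $\cP$ wins if $U(S^\circ,T^\circ)\leqslant\kappa$, and $\cQ$ wins otherwise. Rule 2 is used when there are no twins. Admissible partitions with any number of groups now compete.

\begin{theorem}\label{thm:adapt}
If $\kappa$ lies in the middle half of the interval $[4\delta^2,(\Delta-2\delta)^2]$, then Theorems \ref{thm:main} and \ref{thm:poly} hold for the modified estimators, which use only the data, $\kappa$ and $m$.
\end{theorem}

Recall that $\Delta$ may be any lower bound on the true separation. The input $m$, which the semidefinite program does not use, cannot be dropped from Theorem \ref{thm:main}.

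\begin{proposition}\label{prop:m}
For every $m_0\geqslant3$ there is $c_0>0$ such that the following holds for all even $n\geqslant2m_0$. Every estimator based only on the data and on $K=2$ fails with probability at least $c_0$ for some model with $m\geqslant m_0$, $\Delta\geqslant10\delta$ and $s^2\geqslant n/40$.
\end{proposition}

\section{Conclusion}

A radius $\delta$ multiplies the minimax error exponent by exactly $(1-4\delta/\Delta)^2$, and it does not change the spectral condition used for polynomial time. Three points remain open. First, our bounds differ by a factor $n$, which matters when $s^2\asymp\log n$. This factor is needed for $\delta=0$ \cite{cy21}, and we do not know the right one for $\delta\asymp\Delta$. Second, for $m$ below an absolute constant we only have Proposition \ref{prop:sdp}. Third, the running time in Theorem \ref{thm:poly} is a polynomial of high degree, depending on $\eta$, and we do not propose that estimator for practical use.

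\appendix
\section*{Appendix}

\section{Intermediate results}

Put $f_a=\nu_a-\mu_k$ for $a\in G_k$, $W_{ab}=\ip{E_a}{E_b}1_{a\neq b}$ and $Y=\diag(|E_a|^2)-\widehat\Gamma$. For $z,w\in\R^n$,
\begin{equation}\label{dec}
z^T\tL w=\ip{\nu_z}{\nu_w}+\ip{\nu_z}{E_w}+\ip{E_z}{\nu_w}+z^T(W+Y)w .
\end{equation}

\subsection{Concentration and the diagonal correction}

The first lemma is proved in Section \ref{sec:subg}.

\begin{lemma}\label{lem:conc}
Fix $x\geqslant0$, $z,w\in\R^n$, $y\in\R^p$, a matrix $M$, and an orthogonal projection $\Pi$ of rank at most $n$. Each statement below holds with probability at least $1-2e^{-x}$.
\begin{enumerate}
\item[(a)] $|\ip y{E_w}|\leqslant\sigma|y||w|\sqrt{2x}$.
\item[(b)] $|ME_w|\leqslant|w|\big(\max_b|M\Sigma_b^{1/2}|_F+\sqrt{2x}\max_b|M\Sigma_b^{1/2}|_{op}\big)$. For $M=\Sigma_a^{1/2}$ this is at most $|w|(\V^2+\sigma^2\sqrt{2x})$.
\item[(c)] $|z^TWw|\leqslant C|z||w|(\V^2\sqrt x+\sigma^2x)$.
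\item[(d)] With $t=n+x$, we have $|W|_{op}\leqslant C(\V^2\sqrt t+\sigma^2t)$, and for all $a$ and all unit $v\in\R^n$, $|\Pi E_v|\leqslant C\sigma\sqrt t$ and $|\Sigma_a^{1/2}E_v|\leqslant C(\V^2+\sigma^2\sqrt t)$.
\end{enumerate}
\end{lemma}

Let $\mathcal Z$ be the set of vectors $e_b-(e_c+e_d)/2$ with $b,c,d\in[n]$. It contains all the $e_b-e_c$.

\begin{lemma}\label{lem:diag}
If $|W|_\infty\leqslant\omega$ and $|\ip{E_a}{\nu_z}|\leqslant\zeta|\nu_z|$ for all $a$ and all $z\in\mathcal Z$, then $|Y|_\infty\leqslant8(\delta+\zeta)^2+8\omega$. The same holds on any subsample with at least three points in each group.
\end{lemma}
\begin{proof}
Write \eqref{fix} as $x=F(x)$ and let $x^*_a=|E_a|^2$. Then $F(x^*)_a-x^*_a$ is the minimum of $|\nu_z|^2+2\ip{\nu_z}{E_z}+z^TWz$ over $z=e_a-(e_b+e_c)/2$. Every such term is at least $|\nu_z|^2-4\zeta|\nu_z|-4\omega\geqslant-4\zeta^2-4\omega$. For $b,c$ in the group of $a$, it is at most $4\delta^2+8\delta\zeta+4\omega$. By contraction, $|x-x^*|_\infty\leqslant2|F(x^*)-x^*|_\infty$.
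\end{proof}

\subsection{A uniform event}\label{sec:conv}

The following conventions hold in the rest of this section and in the proofs of Theorems \ref{thm:main}, \ref{thm:poly} and \ref{thm:adapt}. We rescale so that $\Delta=4$. Then $\delta<1$, $g\leqslant4$ and $g^2/s^2=8\sigma^2+\V^4/m$. We assume $s^2\geqslant\log n$, and we fix $\eps\in[\eps_*,\eps_0]$, where $\eps_0$ is a small absolute constant. Thus
\begin{equation}\label{conv}
\sigma\leqslant g/s,\qquad\V^2\leqslant\sqrt m\,g/s,\qquad\log(en/m)\leqslant\eps^2s^2,\qquad\eps s\geqslant1,\qquad\eps^2m\geqslant1 .
\end{equation}
Let $\mathcal W$ be the set of vectors $\sum_{i=1}^4\pm1_{S_i}/j_i$ with $0\leqslant|S_i|\leqslant m$ and $j_i\in[m]$. It is stable under setting coordinates to zero, and $\log|\mathcal W|\leqslant Cm\log(en/m)\leqslant Cm\eps^2s^2$.

\begin{lemma}\label{lem:omega}
On an event $\Omega$ of probability at least $1-e^{-2s^2}$, for all $a\in[n]$, $z,w\in\mathcal W$ and $z'\in\mathcal Z$,
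\begin{gather}
|\ip{\nu_z}{E_w}|\leqslant C\eps g\sqrt m\,|w||\nu_z|,\qquad|z^TWw|\leqslant C\eps gm|z||w|,\label{O1}\\
|\Sigma_a^{1/2}E_w|\leqslant|w|(\V^2+C\eps\sqrt m\,g/s),\label{O2}\\
|\Sigma_a^{1/2}X_w|^2\leqslant\sigma^2|\nu_w|^2+\V^4|w|^2+C\eps(g/s)^2(|\nu_w|^2+m|w|^2),\label{O3}\\
|W|_\infty\leqslant Cg\sqrt m,\qquad|\ip{E_a}{\nu_{z'}}|\leqslant Cg|\nu_{z'}|,\qquad|Y|_\infty\leqslant C\eps m.\label{O4}
\end{gather}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:conc}(a)--(c) with $x=Cm\eps^2s^2$, a union bound and \eqref{conv}. This gives \eqref{O1}, \eqref{O2} and $|\ip{\Sigma_a\nu_w}{E_w}|\leqslant C\eps\sigma^2\sqrt m|w||\nu_w|$. Expanding the square gives \eqref{O3}. For \eqref{O4}, take $x=Cs^2$, then use Lemma \ref{lem:diag} and $\sqrt m\leqslant\eps m$.
\end{proof}

\subsection{Geometric controls}

\begin{lemma}\label{lem:geo}
(a) Let $S\subset G_k$ and $T\subset G_l$ be nonempty, $k\neq l$, and $d=|\mu_k-\mu_l|$. Then $y=\nu_S-\nu_T$ satisfies $|y|\geqslant2$ and $\ip{\mu_k-\mu_l}{y/|y|}\geqslant\sqrt{d^2-4}\geqslant\sqrt{12}$.

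(b) For every nonempty $S\subset[n]$, $\avg_{b,c\in S}|f_b-f_c|^2\leqslant2$. In particular, a group contains at most $45$ points whose means are pairwise more than $1.43$ apart.
\end{lemma}
\begin{proof}
(a) The vector $\mu_k-\mu_l$ is within $2$ of $y$, hence of the line $\R y$, and its inner product with $y$ is positive. (b) The average equals $2\avg_b|f_b|^2-2|f_S|^2$. For $j$ separated points this gives $(1-1/j)1.43^2\leqslant2$, so $j\leqslant45$.
\end{proof}

Both estimators rest on these two bounds and on the inequality $\sqrt{12}>2+\sqrt2$.

Put $\delta'=\delta+\eps g<1$. A \emph{$k$-set} is a nonempty set $S$ with $|S|\leqslant m$ and $\avg_{a\in S}|\nu_a-\mu_k|^2\leqslant\delta'^2$. Heads of nonempty subsets of $G_k$ are $k$-sets. Let $L_{AB}=\max(4,|\nu_A-\nu_B|)$.

\begin{lemma}\label{lem:fine}
On $\Omega$, the following holds for every $k$-set $A$ and every $l$-set $B$ disjoint from $A$.
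\begin{enumerate}
\item[(a)] If $|A|,|B|\geqslant\sqrt\eps\,m$, then $U(A,B)<4\delta^2+g$ when $k=l$, and $U(A,B)>4\delta^2+3g$ when $k\neq l$.
\item[(b)] If $|A|,|B|\geqslant m/1000$, $k\neq l$ and $a\in G_k$, then
\[
U(\{a\},B)-U(\{a\},A)\geqslant(1-C\eps)gL_{AB}+2\ip{E_a}{X_A-X_B}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U^0,v^0$ be the statistics computed from $\nu$ instead of $X$. For a $k$-set $S$ let $r_S=|\nu_S-\mu_k|\leqslant\delta'$. Then $0\leqslant v^0_S\leqslant\delta'^2-r_S^2\leqslant2\delta'(\delta'-r_S)$. Let $T$ be an $l$-set and $x=|\nu_S-\nu_T|$. If $k=l$, then $U^0(S,T)\leqslant x^2\leqslant4\delta'^2$. If $k\neq l$, then $y:=x-4+2\delta'\geqslant2\delta'-r_S-r_T\geqslant0$, so $v_S^0+v_T^0\leqslant2\delta'y$. As $x-2\delta'=y+(1-4\eps)g$, we get
\begin{equation}\label{pop}
U^0(S,T)-4\delta'^2\geqslant(x-2\delta')(x+2\delta')-2\delta'y\geqslant(1-4\eps)g(x+2\delta'),\qquad x+2\delta'\geqslant4 .
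\end{equation}
Next, for a $k$-set $S$ with $|S|\geqslant2$, expanding $v_S$ and using \eqref{O1} and \eqref{O4} gives
\[
v_S-v^0_S-|E_S|^2=-u_S^TWu_S+\frac1{|S|}\avg_{a\neq b\in S}\big(\ip{\nu_a-\nu_b}{E_a-E_b}-W_{ab}\big)=O(\eps gm/|S|).
\]
In case (a), $\ip{E_A}{E_B}=u_A^TWu_B$, so \eqref{O1} gives $U(A,B)=U^0(A,B)+O\big(\sqrt\eps g(1+|\nu_A-\nu_B|)\big)$. The claim follows from the bounds on $U^0$.

In case (b), the left-hand side equals
\[
2\ip{E_a}{X_A-X_B}+\big(|\nu_a-X_B|^2-v_B\big)-\big(|\nu_a-X_A|^2-v_A\big).
\]
For $S=A,B$, the corresponding bracket is $U^0(\{a\},S)+O\big(\eps g(1+|\nu_a-\nu_S|)\big)$. Apply \eqref{pop} to $\{a\}$ and $B$, and use $|\nu_a-\nu_B|+2\delta'\geqslant L_{AB}$.
\end{proof}

\subsection{Controls on individual points}

\begin{lemma}\label{lem:sharp}
Let $\theta\in[\eps,1/2]$ and $a\in[n]$. Let $A,B\subset[n]\setminus\{a\}$ be functions of $(X_b)_{b\neq a}$ and of auxiliary randomness. The probability that $\Omega$ holds, that $A,B$ are disjoint with sizes in $[(1-\theta)m,m]$, and that $2\ip{E_a}{X_A-X_B}\leqslant-(1-\theta)gL_{AB}$ is at most $e^{-(1-C\theta)s^2}$.
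\end{lemma}
\begin{proof}
Since $L_{AB}\geqslant4$, we have $\sigma^2L_{AB}^2+2\V^4/m\leqslant g^2L_{AB}^2/(8s^2)$. So on the event considered, \eqref{O3} gives
\[
|\Sigma_a^{1/2}(X_A-X_B)|^2\leqslant(1+C\theta)g^2L_{AB}^2/(8s^2).
\]
This inequality does not involve $E_a$. Condition on everything else and use $\Pb(\ip{E_a}y\leqslant-t)\leqslant\exp(-t^2/(2y^T\Sigma_ay))$.
\end{proof}

\begin{lemma}\label{lem:sum}
Fix $R\subset[n]$ of size $N$. For $a\in R$ fix $y_a\in\R^p$ and $w^a\in\mathcal W$ with $|y_a|\leqslant h$ and $\sqrt m|w^a|\leqslant h$. For $x\geqslant0$, the probability that $\Omega$ holds and
\[
\sum_{a\in R}\big(|\ip{E_a}{y_a}|+|(Ww^a)_a|\big)>Ch\,\frac gs\sqrt{N(N+x)}
\]
is at most $e^{-x}$.
\end{lemma}
\begin{proof}
Fix the signs of the terms, in one of $4^N$ ways. Split $(Ww^a)_a=\sum_{b\neq a}w^a_b\ip{E_a}{E_b}$ according to $b<a$ or $b>a$. We get three sums $\sum_a\ip{E_a}{Z_a}$, in each of which $(Z_a)$ is predictable for the increasing or the decreasing order. Hence, for all $t$,
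\[
\E\exp\Big(t\sum_a\ip{E_a}{Z_a}-\frac{t^2}2\sum_aZ_a^T\Sigma_aZ_a\Big)\leqslant1 .
\]
On $\Omega$, \eqref{conv} and \eqref{O2} give $\sum_aZ_a^T\Sigma_aZ_a\leqslant v:=CNh^2g^2/s^2$. By Markov's inequality, the probability that $\Omega$ holds and a given sum exceeds $\sqrt{2vx'}$ is at most $e^{-x'}$. Take $x'=x+3N$.
\end{proof}

\section{Main proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $c_1\geqslant1/\eps_0$, the bound is trivial unless $s^2\geqslant\log n$ and $\eps_*\leqslant\eps_0$. Under the conventions of Section \ref{sec:conv}, we prove that with probability at least $1-ne^{-(1-C\eps)s^2}$, $\G$ wins against every other admissible partition $\cH$ into $K$ groups. Taking $\eps=\eps_*$ gives the theorem. We work on $\Omega$.

Two $\G$-twins lie in the same true group, and two $\cH$-twins lie in different true groups. By Lemma \ref{lem:fine}(a), $\G$ wins whenever Rule 1 applies.

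Suppose that Rule 2 applies, and let $N=|R|$. One of the partitions has no twins, so there are at most $K$ large cells. Suppose the other has $j$ groups with no large cell. These groups lie in $R$, so $jm\leqslant N$. Its $K-j$ other groups share at most $K$ large cells, so at most $2j$ of these cells have a twin. Therefore
\begin{equation}\label{twins}
\text{there are at most $K$ large cells, and at most $2N/m$ of them have a twin.}
\end{equation}
In particular $N\geqslant1$, since $\cH\neq\G$.

\subsubsection{Close competitors: $N\leqslant\eps m$}

By \eqref{twins} there are no twins. No group lies in $R$, so every group of either partition contains exactly one large cell, and these cells are the sets $G_k\setminus R$. A point $a\in R\cap G_k$ has the $\G$-core $A=(G_k\setminus R)^\circ$ and the $\cH$-core $B=(G_l\setminus R)^\circ$, for some $l=l(a)\neq k$. We compare them with $A^*=G_k^\circ\setminus\{a\}$ and $B^*=G_l^\circ$, which depend only on $(a,l)$. Let
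\[
w^a=u_A-u_{A^*}-u_B+u_{B^*}\in\mathcal W .
\]
The sets $A$ and $A^*$ have at most $m$ elements and share at least $m-N$, and so do $B$ and $B^*$. Hence $m|w^a|^2\leqslant CN/m$ and $\sum_b|w^a_b|\leqslant CN/m$. The vector $w^a$ vanishes at $a$ and sums to zero on each true group. It follows that $|\nu_{w^a}|=|f_{w^a}|\leqslant CN/m$ and $\ip{E_a}{X_{w^a}}=\ip{E_a}{\nu_{w^a}}+(Ww^a)_a$.

For given $N$, the number of choices of $R$ and $l(\cdot)$ is at most $(enK/N)^N\leqslant(enK/m)^m\leqslant e^{2m\eps^2s^2}$. Apply Lemma \ref{lem:sum} with $h=C\sqrt{N/m}$ and $x=5m\eps^2s^2$. Outside an event of probability $ne^{-3s^2}$, every close competitor satisfies
\[
\sum_{a\in R}|\ip{E_a}{X_{w^a}}|\leqslant C\eps gN .
\]
Also $|L_{AB}-L_{A^*B^*}|\leqslant|\nu_{w^a}|\leqslant C\eps$. By Markov's inequality and Lemma \ref{lem:fine}(b), more than half of the points $a\in R$ satisfy
\[
U(\{a\},B)-U(\{a\},A)\geqslant(1-C_1\eps)gL_{A^*B^*}+2\ip{E_a}{X_{A^*}-X_{B^*}},
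\]
with $C_1\geqslant1$ absolute. By Lemma \ref{lem:sharp} with $\theta=C_1\eps$, the right-hand side is positive for all $(a,l)$ outside an event of probability $nKe^{-(1-C\eps)s^2}$. Then $\G$ wins.

\subsubsection{Distant competitors: $N>\eps m$}

Let $\mathcal S$ consist of the heads of the groups of both partitions and the heads of the large cells. Then $|\mathcal S|\leqslant3n/m$. For $a\in R$ put
\[
\xi_a=\max_{S,T\in\mathcal S}\frac{|\ip{E_a}{\nu_S-\nu_T}|}{|\nu_S-\nu_T|}+\max_{S\in\mathcal S}|(Wu_S)_a| .
\]

\noindent\underline{Most $\xi_a$ are small.} We count the pairs $(R,\mathcal S)$ for given $N$. Let $R^+$ be the union of $R$ and of the heads of the cells that have a twin. By \eqref{twins}, $|R^+|\leqslant3N$. The large cells with no twin are exactly the nonempty sets $G_k\setminus R$ that are disjoint from $R^+$. They lie in distinct groups of $\cH$. So we can label the groups of $\cH$ by distinct integers at most $n/m$, giving the label $k$ to the group that contains such a cell $G_k\setminus R$.

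The head of a union is the head of the union of the heads. Hence $R$, $R^+$ and the labels of the points of $R^+$ determine $\mathcal S$. This leaves at most $(en/N)^{3N}(2n/m)^{3N}$ possibilities. There are then at most $(3n/m)^{3N}$ choices for the maximizers in the $\xi_a$. By \eqref{conv}, the logarithm of the total is at most $CN\log(en/(\eps m))\leqslant C\eps Ns^2$.

Note that $\eps N\geqslant1$. Apply Lemma \ref{lem:sum} with $h=\sqrt{1000}$ and $x=C\eps Ns^2$. Outside an event of probability $ne^{-3s^2}$, every distant competitor satisfies $\sum_{a\in R}\xi_a\leqslant C\sqrt\eps gN$.

Let $\bar\xi_a$ be $\xi_a$ plus the averages of $\xi$ over those of the groups $\G(a),\cH(a)$ that contain no large cell. Such groups lie in $R$, so $\sum_R\bar\xi_a\leqslant3\sum_R\xi_a$. Thus more than half of the points of $R$ have $\bar\xi_a\leqslant C\sqrt\eps g$. We show that they all vote for $\G$.

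\medskip\noindent\underline{Control of $V$.} Let $b\in R\cap G_k$. Let either $z=e_b-e_c$ with $c\in R\cap G_l$ and $\xi_z=\xi_b+\xi_c$, or $z=e_b-u_S$ with $S\subset G_l$ the head of a large cell and $\xi_z=\xi_b$. We claim that
\begin{equation}\label{coarse}
\begin{aligned}
V(z)&\leqslant|f_z|+0.01+C(\eps+\xi_z)&&\text{if }k=l,\\
V(z)&\geqslant\sqrt{12}-|f_z|-C(\eps+\xi_z)&&\text{if }k\neq l.
\end{aligned}
\end{equation}
Let $w$ be the difference of the vectors $u_{T^\circ}$ of two groups $T$ of the same partition. By \eqref{dec}, \eqref{O1} and \eqref{O4},
\[
w^T\tL w=|\nu_w|^2+O\big(\eps(1+|\nu_w|)\big),\qquad z^T\tL w=\ip{\nu_z}{\nu_w}+O\big(\eps|\nu_z|+(\eps+\xi_z)(1+|\nu_w|)\big).
\]
If $\|w\|\geqslant0.005$ or $|\nu_w|\geqslant2$, it follows that $\|w\|=(1+O(\eps))|\nu_w|$ and
\[
z^T\tL w/\|w\|=\ip{\nu_z}{\nu_w/|\nu_w|}+O(\eps|\nu_z|+\eps+\xi_z).
\]
For $k=l$ we have $\nu_z=f_z$, and the vectors with $\|w\|<0.005$ contribute at most $0.01$ to $V(z)$. This gives the first bound. For $k\neq l$, take $w=u_{G_k^\circ}-u_{G_l^\circ}$ and use Lemma \ref{lem:geo}(a). We have $2\|w\|\geqslant\sqrt{12}$, $|\nu_z|\leqslant d+2$, and $\sqrt{d^2-4}-C\eps(d+2)$ increases in $d\geqslant4$. This gives the second bound.

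\medskip\noindent\underline{The votes.} Let $\bar\xi_a\leqslant C\sqrt\eps g$. The $\G$-core $A$ of $a$, if it exists, lies in $\G(a)$. The $\cH$-core $B$, if it exists, lies in another true group, because the cell of $a$ is not large. If both exist, then $|\ip{E_a}{X_A-X_B}|\leqslant\xi_a(L_{AB}+2)$, and $a$ votes for $\G$ by Lemma \ref{lem:fine}(b).

Otherwise the costs are compared. If $\cH(a)$ contains no large cell, at most a fraction $1/1000$ of its pairs $(b,c)$ lie in the same true group. We have $\sqrt{12}-2>1.464$ and $0.999\sqrt{12}-\sqrt2>2.046$. So \eqref{coarse}, the bounds $V\geqslant0$ and $|f_z|\leqslant2$, and Lemma \ref{lem:geo}(b) give:
\begin{center}
\begin{tabular}{l|cc}
&the core exists&it does not\\\hline
cost of $\G$&$\leqslant2.02$&$\leqslant1.44$\\
cost of $\cH$&$\geqslant1.46$&$\geqslant2.04$
\end{tabular}
\end{center}
At least one core is missing, so $\G$ has the smaller cost.

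\medskip
The total failure probability is at most $e^{-2s^2}+2ne^{-3s^2}+nKe^{-(1-C\eps)s^2}$. As $\log K\leqslant\eps^2s^2$ and $\eps s^2\geqslant1/\eps_0$, it is at most $ne^{-(1-C'\eps)s^2}$. \qed

\subsection{Proof of Theorem \ref{thm:poly}}\label{sec:list}

We may assume $s^2\geqslant\log n$. Let $J$ be a large integer depending only on $\eta$, and put
\[
\theta=1/J,\qquad\eps=\theta^2,\qquad\iota=\theta^2\eps^2g .
\]
We take $c_\eta$ large in terms of $J$, so that in particular $\eps_*\leqslant\eps$. We build a list of $n^{O(J)}$ partitions. The estimator keeps its admissible members with $K$ groups and returns the one that wins against the others. By Section \ref{sec:main}, it suffices to show that the list contains $\G$.

\subsubsection{Construction of the list}

A \emph{split} gives each index, independently and uniformly, a fold in $[J]$ and a side in $\{1,2\}$. Draw $n$ splits. For each split and each fold, proceed as follows.
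\begin{enumerate}
\item Let $I,Q$ be the two sides of the complement of the fold. Compute $\tL$ from the subsample $I$ alone, with orthonormal eigenvectors $\phi_i$ and eigenvalues $\lambda_i$. For $\tau>0$ define the linear map $\Psi y=(\lambda_i^{-1/2}\ip{X_{\phi_i}}y)_{i:\lambda_i\geqslant\tau}$. For $r>0$, say that $b,c\in Q$ are \emph{linked} if $|\Psi(X_b-X_c)|\leqslant r$.
\item Draw a set of \emph{anchors}, keeping each point of $Q$ independently with probability $\pi=2\log n/(\theta m)\leqslant1/2$. Form the connected components of the anchors under linking. Attach each point of $Q$ that is linked to an anchor to the component of the first such anchor. This gives disjoint \emph{pieces}. Discard those with fewer than $\theta m$ points.
\item Repeat steps 1 and 2 with $I$ and $Q$ exchanged, and pool the pieces. For $t\in\R$, join two pieces $S,T$ when $U(S^\circ,T^\circ)\leqslant t$. The unions of the connected components are called \emph{blocks}.
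\item Assign each point $a$ of the fold to the block $D$ that minimizes $U(\{a\},D^\circ)$.
\end{enumerate}
Finally, put two points, from any folds, in the same group if their assigned blocks share at least $m/2$ elements. Discard the outcome if this does not define a partition.

For each fold and side we try $4n^2$ independent anchor sets and all values of $\tau$, $r$ and $t$, of which polynomially many give distinct outcomes. The list collects all combinations of these choices across the folds.

Call a split \emph{balanced} if every group has a fraction between $\theta/4$ and $\theta$ of its points in each of the $2J$ classes. By Chernoff's bound and $m\geqslant c_\eta\log n$, this has probability at least $1-e^{-2}$. So some split is balanced with probability at least $1-e^{-2n}$, and we condition on the first one. Then $I$ and $Q$ contain at least $m/5$ points of each group.

\subsubsection{The embedding}

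\begin{lemma}\label{lem:embed}
Let $\alpha$ be a small absolute constant, $\tau=\alpha^2m$ and $r=1.445$. Let $\mathcal B=\{a\in Q:|\Psi E_a|>0.005\}$. With probability at least $1-e^{-s^2}$:
\begin{enumerate}
\item[(a)] $|\mathcal B|\leqslant\iota m$;
\item[(b)] two points of $Q\setminus\mathcal B$ are linked if their means are within $1.43$, and are not linked if they are in different groups;
\item[(c)] the means of any two linked points are within distance $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Until $\alpha$ is fixed, constants do not depend on it. Let $\Pi$ be the projection on the span of $\nu_1,\dots,\nu_n$, and $\lambda=\alpha^4m$. Take $c_2$ large and $\eps$ small in terms of $\alpha$. Then \eqref{spec} gives $\sigma^2n+\V^2\sqrt n\leqslant\lambda$. By Lemma \ref{lem:conc}(d) with $x=3s^2$, together with \eqref{dec}, \eqref{conv}, \eqref{O4} and Lemma \ref{lem:diag}, with probability at least $1-2e^{-2s^2}$ we have, for all $w\in\R^I$ and all $a$,
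\begin{gather}
\big|w^T\tL w-|\nu_w|^2\big|\leqslant2\sqrt\lambda|w||\nu_w|+\lambda|w|^2,\label{op}\\
|\Pi E_w|\leqslant\sqrt\lambda|w|,\qquad|\Sigma_a^{1/2}E_w|\leqslant C(\V^2+\sigma\sqrt\lambda)|w|.\nonumber
\end{gather}
These bounds involve only the subsample $I$. We condition on it and assume that they hold.

Let $F$ be the span of the $\phi_i$ with $\lambda_i\geqslant\tau$, so that $|\Psi y|=\sup_{w\in F}\ip y{X_w}/\|w\|$. On $F$ we have $\sqrt\lambda|w|\leqslant\alpha\|w\|$. Hence
\begin{equation}\label{onF}
|\nu_w|=(1+O(\alpha))\|w\|,\qquad|\Pi X_w-\nu_w|\leqslant\alpha\|w\|\qquad(w\in F).
\end{equation}
In particular $|\Psi(\nu_b-\nu_c)|\leqslant(1+C\alpha)|\nu_b-\nu_c|$.

Let now $b\in G_k$ and $c\in G_l$ with $k\neq l$. Write $w=u_{G_k\cap I}-u_{G_l\cap I}$ as $w'+w''$, with $w'\in F$ and $w''\perp F$. Since $|w|^2\leqslant10/m$, we have $w''^T\tL w''\leqslant10\alpha^2$, and \eqref{op} gives $|\nu_{w''}|\leqslant C\alpha$. As $|\nu_w|\geqslant2$, \eqref{onF} shows that $\Pi X_{w'}/\|w'\|$ is within $C\alpha$ of $\nu_w/|\nu_w|$. By Lemma \ref{lem:geo}(a), for $\alpha$ small,
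\[
|\Psi(\nu_b-\nu_c)|\geqslant\sqrt{d^2-4}-2-C\alpha(d+2)\geqslant\max\big(1.46,\ |\nu_b-\nu_c|/5\big).
\]
These upper and lower bounds prove (b).

Consider the vectors of $F$ that sum to zero on each group. They form a subspace of codimension at most $K$ in $F$, on which $|f_w|^2=|\nu_w|^2\geqslant\tau|w|^2/2$. Sum over an orthonormal basis and use $\sum_a|f_a|^2\leqslant n$. This gives $\dim F\leqslant K+2n/\tau\leqslant3n/\tau$. Next,
\[
|\Psi\Sigma_a^{1/2}|_{op}=\sup_{w\in F}|\Sigma_a^{1/2}X_w|/\|w\|\leqslant\sigma_*:=C(\sigma+\V^2/\sqrt\tau).
\]
We have $\sigma_*^2\dim F\leqslant C(\lambda/\tau+\lambda^2/\tau^2)\leqslant C\alpha^2$ and $\sigma_*\leqslant Cg/(\alpha s)$. The variables $|\Psi E_a|$, $a\in Q$, are conditionally independent. By Lemma \ref{lem:conc}(b), each exceeds $C\alpha+Cg\sqrt x/(\alpha s)$ with probability at most $2e^{-x}$.

Now fix $\alpha$ small. Taking $x=4s^2$ shows that $\max_{a\in Q}|\Psi E_a|\leqslant C$ with probability at least $1-e^{-2s^2}$, which gives (c). Also, each point belongs to $\mathcal B$ with probability at most $2e^{-cs^2/g^2}$. For $c_\eta$ large we have $\log(2en/(\iota m))\leqslant cs^2/(2g^2)$ and $c\iota m/(2g^2)\geqslant2$. The binomial tail bound then gives
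\[
\Pb(|\mathcal B|>\iota m)\leqslant\Big(\frac{2en}{\iota m}\,e^{-cs^2/g^2}\Big)^{\iota m}\leqslant e^{-2s^2}.\qedhere
\]
\end{proof}

\subsubsection{The list contains the true partition}

Assume that $\Omega$ holds, and that the conclusions of Lemma \ref{lem:embed} hold for all folds and sides. Call two points of $Q\setminus\mathcal B$ \emph{neighbors} if their means are within $1.43$. Call a point of $Q\setminus\mathcal B$ \emph{dense} if it has at least $\theta m$ neighbors, itself included. An anchor set is \emph{good} if it avoids $\mathcal B$ and contains a neighbor of every dense point. Given the data, these two requirements are independent. So an anchor set is good with probability at least
\[
e^{-2\pi\iota m}(1-ne^{-\pi\theta m})\geqslant1/(2n),
\]
and one of the $4n^2$ draws is good with probability at least $1-e^{-2n}$. We use the first good one, with $\tau$ and $r$ as in the lemma.

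By Lemma \ref{lem:embed}(b), each component of anchors lies in a single group $G_k$, and its piece lies in $G_k\cup\mathcal B$. By Lemma \ref{lem:geo}(b), each group has at most $45$ components. Each group also has at most $45\theta m$ points of $Q\setminus\mathcal B$ that are not dense, since these are covered by the neighborhoods of a maximal separated subset of them. So the retained pieces of $G_k$ miss at most $91\theta m$ points of $G_k\cap Q$. Let $D_k$ be the union of the retained pieces of $G_k$ from both sides. Counting also the fold itself,
\begin{equation}\label{blocks}
|G_k\setminus D_k|\leqslant184\,\theta|G_k|,\qquad|D_k\setminus G_k|\leqslant2\iota m .
\end{equation}
By Lemma \ref{lem:embed}(c), all the points of $D_k$ have means within $C$ of $\mu_k$. So every $S\subset D_k$ with $\theta m\leqslant|S|\leqslant m$ satisfies
\[
\avg_{a\in S}|\nu_a-\mu_k|^2\leqslant\delta^2+C\iota/\theta\leqslant\delta^2+2\eps^2g\leqslant(\delta+\eps g)^2,
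\]
where the last step uses $2\delta+g\geqslant2$. Such an $S$ is therefore a $k$-set. By Lemma \ref{lem:fine}(a), step 3 with $t=4\delta^2+2g$ returns exactly the blocks $D_1,\dots,D_K$.

The sets $D_k$ are functions of the observations outside the fold and of the auxiliary randomness. Apply Lemma \ref{lem:fine}(b), and Lemma \ref{lem:sharp} with $184\theta$ in place of $\theta$. Outside an event of probability $nKe^{-(1-C\theta)s^2}$, step 4 assigns every $a\in G_k$ to the block $D_k$ of its fold. By \eqref{blocks}, two blocks share at least $m/2$ elements exactly when they come from the same group. So the outcome is $\G$.

Including Section \ref{sec:main}, the failure probability is at most
\[
ne^{-(1-C\eps)s^2}+nKe^{-(1-C\theta)s^2}+2Je^{-s^2}+(2J+1)e^{-2n}.
\]
For $J$ and then $c_\eta$ large enough, this is at most $ne^{-(1-\eta)s^2}+e^{-n}$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

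Reducing $\sigma$ and $\V$ in proportion shrinks $\mathcal M$, so we may assume $s\geqslant1$. Take $p=\lfloor\V^4/\sigma^4\rfloor$ and $E_a\sim\mathcal N(0,\sigma^2I_p)$. Draw a uniform sign $\pm$ and a uniform unit vector $u\in\R^p$. The points of the first two groups have means $v^\pm_au$, for two vectors $v^+,v^-$ of equal norm that correspond to different partitions. The other groups, if any, have fixed distant means.

Let $\alpha=|v^++v^-|/2$ and $\beta=|v^+-v^-|/2$. The vectors $v^++v^-$ and $v^+-v^-$ are orthogonal. Projecting on them gives the sufficient statistic
\[
T_1=\alpha u+\sigma Z_1,\qquad T_2=\pm\beta u+\sigma Z_2,
\]
with $Z_1,Z_2$ independent standard Gaussian vectors. The likelihood of each sign is proportional to the same increasing function of $|\alpha T_1\pm\beta T_2|$. So the Bayes rule is the sign of $\ip{T_1}{T_2}$. Its error is $\E\,\Phi\big(-\beta\ip u{T_1}/(\sigma|T_1|)\big)$, where $\Phi$ is the normal distribution function.

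The median of a $\chi^2_{p-1}$ variable is at least $(p-2)_+$. So with probability at least $1/4$, we have $\ip u{Z_1}\leqslant0$ and the part of $Z_1$ orthogonal to $u$ has squared norm at least $(p-2)_+$. The Bayes error is therefore at least
\[
\tfrac14\Phi(-t)\geqslant\frac{c\,e^{-t^2/2}}{1+t},\qquad t^2=\frac{\beta^2}{\sigma^2+\sigma^4(p-2)_+/\alpha^2}.
\]

If $K\geqslant3$ or $n=2m+1$, let $v^\pm$ have $m$ entries $-\Delta/2$, $m$ entries $\Delta/2$, and a last entry $\pm g/2$. The centers $(-\Delta/2\mp\delta)u$ and $(\Delta/2\mp\delta)u$ give a model in $\mathcal M$, in which the sign decides the group of the last point. Here $\alpha^2=m\Delta^2/2$ and $\beta=g/2$. Since $\sigma^4(p-2)_+\geqslant\V^4-3\sigma^4$ and $\sigma^2\leqslant\Delta^2/(8s^2)$, we get $t^2\leqslant2s^2/(1-1/(4s^2))\leqslant2s^2+1$.

In the remaining case, let $v^+$ have $n-m-1$ entries $0$, $m$ entries $\Delta$, and a last entry $\Delta-2\delta$. Let $v^-$ have the entries $0$, $\Delta'$ and $2\delta$ in the same positions, where $\Delta'^2=\Delta^2+g\Delta/m$. The two norms are equal. The centers are $-\delta u,(\Delta-\delta)u$ for $v^+$, and $\delta u,(\Delta'+\delta)u$ for $v^-$. Now $\alpha^2\leqslant(m+1)\Delta^2$ and $\beta^2\leqslant(1+\frac1{4m})g^2/4$. As $m\geqslant3$, $t^2$ is at most three times its previous value. \qed

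\subsection{Proof of Theorem \ref{thm:adapt}}

With $\Delta=4$, the hypothesis reads $4\delta^2+g\leqslant\kappa\leqslant4\delta^2+3g$. By Lemma \ref{lem:fine}(a), on $\Omega$ the partition $\G$ wins whenever there are twins. When there are none, \eqref{twins} holds trivially. The rest of Section \ref{sec:main} uses only \eqref{twins} and the fact that $\cH$ has at most $n/m$ groups. The list of Section \ref{sec:list} is built without $K$. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

On the real line, let the first group have $(n-2m)/2$ points at each of $\pm\delta$. Put $m$ points at $\Delta$ and $m$ points at $2\Delta$. In dimension one, the neighbors selected in \cite{royer} are the nearest ones. Every point has two exact copies, so $\widehat\Gamma^{corr}=0$. (Our correction $\widehat\Gamma$ vanishes too.) For the matrix $B$ of a partition, $\ip{\widehat\Lambda}B$ is $\sum_a|X_a|^2$ minus the within-group sum of squares. This sum is $(n-2m)\delta^2$ for $\G$. It is $m\Delta^2/2$ for the partition that splits the first group and merges the other two. \qed

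\subsection{Proof of Proposition \ref{prop:sdp}}

We use Lemma \ref{lem:conc} with $x=C\log n$ and a union bound over polynomially many events. Lemma \ref{lem:diag} then applies with $\zeta=C\sigma\sqrt{\log n}$ and $\omega=C(\V^2\sqrt{\log n}+\sigma^2\log n)$, which is (a).

By \eqref{dec}, the dissimilarity in (b) is $|\nu_a-\nu_b|^2+O(\zeta|\nu_a-\nu_b|+\delta^2+\zeta^2+\omega)$. Under the stated condition it is below $\Delta^2/4$ within groups and above $\Delta^2/2$ between groups. This proves (b).

For (c), let $B\in\mathcal C_K$, and let $\beta$ be the sum of the $B_{ab}$ over pairs in different groups. We use two deterministic facts from \cite{pecok}, recalled in \cite[Lemma 4 and proof of Theorem 3]{royer}. First, $\beta>0$ unless $B=B^*$. Second, $|\ip Z{B^*-B}|\leqslant(6|B^*Z|_\infty+|Z|_{op}/m)\beta$ for every symmetric $Z$. For $a\in G_k$ and $b\in G_l$ we have
\[
\tL_{ab}=-\tfrac12|\mu_k-\mu_l|^2-\ip{\mu_k-\mu_l}{f_a+E_a-f_b-E_b}+Z_{ab}+r_a+r_b,
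\]
where $r_a=\frac12|\mu_k|^2+\ip{\mu_k}{f_a+E_a}$ and $Z_{ab}=\ip{f_a}{f_b}+\ip{f_a}{E_b}+\ip{E_a}{f_b}+W_{ab}+Y_{ab}$. The terms $r_a+r_b$ do not contribute to $\ip\tL{B^*-B}$. The first two terms contribute at least $\Delta^2\beta/4$, since $\Delta\geqslant C(\delta+\zeta)$. Finally, part (a) and Lemma \ref{lem:conc}, with $\Pi$ the projection on the span of the $f_a$, give
\[
|Z|_{op}\lesssim\delta^2n+\sigma^2n+\V^2\sqrt n,\qquad|B^*Z|_\infty\lesssim\delta^2+\sigma^2\log n+\V^2\sqrt{(\log n)/m}.
\]
Hence $\ip\tL{B^*-B}\geqslant\Delta^2\beta/8$. \qed

\subsection{Proof of Proposition \ref{prop:m}}

Let $y_1,y_2$ be orthonormal. In the first model, $n/2$ means equal $0$ and $n/2$ equal $y_1$. A set $S$ of $m_0$ points of the first group carries noise $\mathcal N(0,r^{-1/2}I_r)$ in $r$ coordinates orthogonal to $y_1$. The other points are noiseless. Here $\Delta=\V=1$, $\delta=0$ and $m=n/2$, so $s^2\geqslant n/40$ for $r\geqslant n^2$. As $r\to\infty$, the variables $W_{ab}$, for $a<b$ in $S$, converge to independent standard Gaussians. So for large $r$, with probability at least $2c_0$, where $c_0>0$ depends only on $m_0$,
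\[
100\leqslant W_{ab}\leqslant100+1/m_0,\qquad101<|E_a|^2\leqslant2\sqrt r\qquad(a\neq b\in S).
\]

Fix such an outcome and build a second model. The points outside $S$ are unchanged. For $a\in S$ the mean is $10y_2+f_a$, where the $f_a$ are unit vectors orthogonal to $y_1,y_2$ with $\ip{f_a}{f_b}=W_{ab}-100$. They exist by diagonal dominance. The noise of $a\in S$ is uniform on the sphere of squared radius $|E_a|^2-101$ in a subspace of dimension $r'$, these subspaces being orthogonal to each other and to all the means. Its variance-bounding matrix is at most $2\sqrt r/r'$ times the projection on that subspace. The partition is now $\{S,[n]\setminus S\}$, with $\Delta=10$, $\delta=1$, $m=m_0$, and $s^2\geqslant n/40$ for large $r'$. The Gram matrix of this sample is deterministic and equals the one of the fixed outcome.

Embed all these models in one space and apply a uniform random orthogonal map. Given its Gram matrix, the sample then has the same law in every model. Suppose that for one of the Gram matrices above, the estimator returns the first partition with probability at least $1/2$. Then it fails with that probability in the corresponding second model. Otherwise it fails with probability at least $c_0$ in the first model. In both cases some fixed orthogonal map gives the claim. \qed

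\section{Subgaussian controls}\label{sec:subg}

We prove Lemma \ref{lem:conc}. By independence, $E_w\sim\mathrm{subg}(S_w)$ with $S_w=\sum_bw_b^2\Sigma_b$. Part (a) is Chernoff's bound.

For (b), let $A=MS_wM^T$, so that $ME_w\sim\mathrm{subg}(A)$. The inequality of \cite{hkz} states that
\[
|ME_w|^2\leqslant\tr A+2\sqrt{x\tr(A^2)}+2x|A|_{op}
\]
with probability at least $1-e^{-x}$. The right-hand side is at most $(\sqrt{\tr A}+\sqrt{2x|A|_{op}})^2$, which gives the first claim. The second follows from $\tr(\Sigma_a\Sigma_b)\leqslant\V^4$.

For (c) we use decoupling and Gaussian comparison, as in \cite{rv}. Independence of the coordinates is not needed, because $W$ has a zero diagonal. Let $|z|=|w|=1$, and let $I$ be a uniform random subset of $[n]$. Then $z^TWw=4\,\E_I\ip{E_{z1_I}}{E_{w1_{I^c}}}$. For fixed $I$, the two vectors are independent, and are $\mathrm{subg}(S_z)$ and $\mathrm{subg}(S_w)$. Replacing them in turn by Gaussian vectors with these covariances can only increase the Laplace transform of their inner product. By Jensen's inequality, for $32t^2\sigma^4\leqslant1$,
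\[
\E e^{tz^TWw}\leqslant\det\big(I_p-16t^2S_z^{1/2}S_wS_z^{1/2}\big)^{-1/2}\leqslant e^{16t^2\V^4}.
\]
Chernoff's bound gives (c).

Part (d) follows by applying (b) and (c), with $C(n+x)$ in place of $x$, to all the points of a $\frac14$-net of the unit sphere of $\R^n$ with at most $9^n$ elements. \qed

\end{document}
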